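\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{A sharp local limit theorem for joint subgraph counts in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sah, Sawhney, and Zhu proved a joint local limit theorem for connected subgraph counts in $G(n,p)$, for $p$ bounded away from $0$ and $1$ and with error $n^{-1/2+\eps}$. We determine, up to a constant factor, the range of $p$ in which this theorem holds. We also find the exact order of the error, which is $n^{-1/2}$ in the dense case, and give an Edgeworth expansion to every order. Depending on the graphs counted, the range begins either at their appearance threshold or a power of $\log n$ above it. As an application, we show that the Gilmer--Kopparty conjecture on single subgraph counts holds for $p\le 1/2$ for almost all graphs, and for all trees, cycles, and complete multipartite graphs, but is false in general.
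\end{abstract}
\maketitle

\section{Introduction}

Let $X_H$ be the number of copies of a fixed graph $H$ in $G(n,p)$. Ruci\'nski \cite{Ruc} showed that $X_H$ is asymptotically normal exactly when $np^{m(H)}\to\infty$ and $n^2(1-p)\to\infty$, where $m(H)$ is the largest value of $e(J)/v(J)$ over nonempty $J\subseteq H$. Gilmer and Kopparty \cite{GK} conjectured that for connected $H$ the same conditions give a local central limit theorem, that is, a normal approximation of the point probabilities $\PP[X_H=x]$. For constant $p$ this was proved for triangles \cite{GK,Ber16}, then for cliques \cite{Ber18}, and then for all connected graphs \cite{SS}. For $p\to0$ it was proved for triangles by R\"ollin and Ross \cite{RR} and Ara\'ujo and Mattos \cite{AM}, and recently for cliques by Cohen Antonir, Hoshen, and Zhukovskii \cite{CHZ}.

This paper concerns the joint distribution of several counts, for which the natural coordinates are the graph factors of Janson \cite{Jan}. Let $x_e$ be the indicator of the edge $e$, put $q=p(1-p)$, and define
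\[
g_H=\sum_{H'\cong H}\ \prod_{e\in E(H')}(x_e-p),\qquad \gamma_H=q^{-e(H)/2}g_H,
\]
where $H'$ runs over the copies of $H$ in $K_n$. Let $s_H$ and $\sigma_H$ be the standard deviations of $g_H$ and $\gamma_H$.

We use the terminology of Sah, Sawhney, and Zhu \cite{SSZ}. Write $J\preceq H$ if $J$ arises from $H$ by deleting edges and vertices and merging nonadjacent vertices. A finite nonempty set $\cH$ of nonisomorphic connected graphs other than $K_1$ is \emph{downwards closed} if it contains every connected $J\ne K_1$ with $J\preceq H$ for some $H\in\cH$. For such a set, each $X_H$ with $H\in\cH$ is a canonical polynomial in $n$ and $(\gamma_J)_{J\in\cH}$. A tuple $y\in\R^\cH$ is \emph{permissible} if all these polynomials take integer values at $(n,y)$. Writing $z=(y_H/\sigma_H)_{H\in\cH}$, and $\cN$ for the standard normal density in any dimension, the error in the local limit theorem is
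\[
\cE=\sup_{y\text{ permissible}}\Big|\PP[\gamma_H=y_H\ \forall H\in\cH]\prod_{H\in\cH}s_H-\cN(z)\Big|.
\]

\begin{thm}[{\cite[Theorem 1.2]{SSZ}}]\label{thm:ssz}
If $\cH$ is downwards closed, $p\in(\lambda,1-\lambda)$, and $\eps>0$, then $\cE\lesssim_{\cH,\lambda,\eps}n^{-1/2+\eps}$.
\end{thm}

Our main result removes the restriction on $p$ as far as is possible, up to a constant factor, and finds the order of $\cE$. Set
\[
\mu_J=n^{v(J)}q^{e(J)},\qquad \Phi_H=\min_{J\subseteq H,\ e(J)\ge1}\mu_J,\qquad \Lambda=\min\Big(n,\ \min_{H\in\cH}\mu_H\Big).
\]
We always assume that $n$ is at least the number of vertices of each graph being counted. For $p\le1/2$, the condition $\Lambda\ge1$ below just says that $p$ is not below the appearance threshold of a member of $\cH$.

\begin{thm}\label{thm:main}
For every downwards closed $\cH$ there are constants $C_0,c_0>0$ such that the following hold for all $n$ and $p\in(0,1)$ with $\Lambda\ge1$.
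\begin{enumerate}
\item Suppose that
\begin{equation}\label{eq:range}
\Phi_H\ge C_0\log(2+\mu_H)\qquad\text{for all }H\in\cH.
\end{equation}
Then $\cE\lesssim_\cH\Lambda^{-1/2}$. If also $\cH\ne\{K_2\}$, then $\cE\asymp_\cH\Lambda^{-1/2}$.
\item If $\Phi_H<c_0\log(2+\mu_H)$ for some $H\in\cH$, then $\cE>1$.
\item If $\Lambda\le B$, then $\cE\gtrsim_{\cH,B}1$.
\end{enumerate}
\end{thm}

In the setting of Theorem~\ref{thm:ssz} we have $\Lambda\asymp n$, so the true error there has order $n^{-1/2}$, apart from the binomial case $\cH=\{K_2\}$.

To make the range explicit, let $\varrho=\max_{H\in\cH}e(H)/v(H)$ and call the members attaining this maximum \emph{densest}. Let $v_0$ be the least number of vertices of a densest member that is a subgraph of a member that is not densest, with $v_0=\infty$ if there is none. Put
\[
q_*=n^{-1/\varrho}(\log n)^{1/(\varrho v_0)}.
\]

\begin{cor}\label{cor:range}
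There are $C,c>0$, depending on $\cH$, with the following property. Suppose that $nq^\varrho\to\infty$. If $q\ge Cq_*$, then $\cE\to0$. If $q\le cq_*$, then $\cE>1$ for large $n$.
\end{cor}

For example, if $\cH$ consists of all connected graphs with between $2$ and $\ell$ vertices, then $v_0=\infty$, and the local limit theorem holds as soon as $q\gg n^{-2/(\ell-1)}$. On the other hand, let $K_4^+$ be $K_4$ with a pendant edge. For the smallest downwards closed set containing $K_4^+$, the threshold is $n^{-2/3}(\log n)^{1/6}$. We do not determine the best constant in front of such a logarithmic threshold.

Both bounds in Theorem~\ref{thm:main}(1) come from an asymptotic expansion. Its terms are the usual Edgeworth polynomials $Q_0=1,Q_1,Q_2,\dots$, defined in Section~\ref{sec:fourier}. The polynomial $Q_j$ has degree at most $3j$ and coefficients $O_{\cH,j}(\Lambda^{-j/2})$.

\begin{thm}\label{thm:edge}
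Let $\cH$ be downwards closed and assume \eqref{eq:range}. For every $k\ge1$ and every permissible $y$,
\[
\Big|\PP[\gamma_H=y_H\ \forall H\in\cH]\prod_{H\in\cH}s_H-\cN(z)\sum_{j<k}Q_j(z)\Big|\lesssim_{\cH,k}\Lambda^{-k/2}.
\]
Moreover,
\begin{equation}\label{eq:tv}
\sum_{y\text{ permissible}}\Big|\PP[\gamma_H=y_H\ \forall H\in\cH]-\cN(z)\prod_{H\in\cH}s_H^{-1}\Big|\lesssim_\cH\Lambda^{-1/2}.
\end{equation}
\end{thm}

Our estimates also apply to a single count. Let $e_j$ be the largest number of edges spanned by $j$ vertices of $H$. Call $H$ \emph{graded} if $v(H)\ge2$ and $e_j/j$ is strictly increasing for $1\le j\le v(H)$. Trees, cycles, and complete multipartite graphs with at least one edge are graded, and so are almost all graphs (Lemma~\ref{lem:graded}).

\begin{thm}\label{thm:single}
Write $\sigma^2=\Var[X_H]$.
\begin{enumerate}
\item If $H$ is graded, $p\le1/2$, and $\Phi_H\ge1$, then
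\[
\sup_{x\in\Z}\Big|\sigma\,\PP[X_H=x]-\cN\Big(\frac{x-\E X_H}{\sigma}\Big)\Big|\lesssim_H\Phi_H^{-1/2}.
\]
\item If $H=K_4^+$ and $n^{-2/3}\ll p\ll n^{-3/5}$, then $\sigma\max_x\PP[X_H=x]\to\infty$.
\end{enumerate}
\end{thm}

For $p\le 1/2$ we have $\Phi_H\to\infty$ exactly when $np^{m(H)}\to\infty$, so the first part proves the Gilmer--Kopparty conjecture for graded graphs in this range. It contains the main theorem of \cite{CHZ}, with a smaller error. Since $m(K_4^+)=3/2$, the second part disproves the conjecture in general.

\subsection*{Proof overview}

\subsubsection*{Factor systems and cumulants}
As in \cite{SSZ}, we apply Fourier inversion to an \emph{integral factor system}, an integer-valued polynomial modification of the $g_H$. We show that the rounding procedure of that paper gives coefficients of the right size at every density. At low frequencies we use the method of cumulants (see \cite{SaSt}) in place of Stein's method. The hypercontractive estimates used in \cite{SSZ} deteriorate as $p\to0$, and we replace them by a counting identity for families of graphs that cover each edge twice.

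\subsubsection*{Separating Fourier--Walsh levels}
At high frequencies we begin, as do \cite{SS,SSZ,CHZ}, with the decoupling inequality of Berkowitz \cite{Ber18}. It leaves an expectation $\E[e^{iL}e^{i\tilde U}]$ with $L$ linear. Those papers arrange for $\tilde U$ to be small and expand $e^{i\tilde U}$ in a Taylor series, which requires different decouplings for different frequencies. We allow $\tilde U$ to be large, and show that the two factors are nearly orthogonal because they live on different Fourier--Walsh levels. As a result a single decoupling, along a blow-up of a member of $\cH$, serves for all frequencies and densities.

\subsection*{Outline}
Section~\ref{sec:arith} contains the algebraic and counting lemmas. Section~\ref{sec:fourier} reduces Theorem~\ref{thm:edge} to two estimates on a characteristic function, which are proved in Sections~\ref{sec:low} and~\ref{sec:high}. The lower bounds are proved in Section~\ref{sec:sharp}. Section~\ref{sec:app} treats single counts and proportional graphs.

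\subsection*{Notation and conventions}
The letter $\ell$ bounds the number of vertices of the graphs being counted. Constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$, and $O(\cdot)$, depend only on $\ell$ and on any subscripts. They never depend on $n$ or $p$. The letter $K$ denotes an arbitrary positive exponent.

An \emph{NIV} graph is one without isolated vertices. This includes the empty graph $\varnothing$, for which $X_\varnothing=g_\varnothing=\mu_\varnothing=1$. The $g_J$ for nonisomorphic NIV graphs $J$ are orthogonal, and $\E g_J^2\asymp\mu_J$. In particular $s_H\asymp\mu_H^{1/2}$. A graph is \emph{abundant} if $\mu_J\ge1$ for each of its subgraphs $J$.

We put $d=|\cH|$ and list $\cH=\{H_1,\dots,H_d\}$ so that $H_i\prec H_j$ implies $i<j$. We let $\cJ$ be the set of all graphs $J$ with $J\preceq H$ for some $H\in\cH$. The components of such a $J$ lie in $\cH\cup\{K_1\}$, so
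\begin{equation}\label{eq:comp}
\mu_J\ge\Lambda^{c(J)}\qquad(J\in\cJ),
\end{equation}
where $c(J)$ is the number of components. We assume $\Lambda\ge1$ whenever $\cH$ is in play, so all members of $\cJ$ are abundant and $\Phi_H\ge\Lambda$ for $H\in\cH$. Since $n^2\ge\mu_{K_2}$, condition \eqref{eq:range} makes $\Lambda$ as large as we like when $C_0$ is large.

Finally, $Y=(g_H/s_H)_{H\in\cH}$, and $\cL$ is the set of vectors $z$ that come from permissible tuples. Thus $Y$ takes values in $\cL$ and has mean zero and identity covariance.

\section{Sparse Subgraph Count Arithmetic}\label{sec:arith}

\subsection{Permissible tuples}
We recall the following from \cite[Section 2.1]{SSZ}. Fix $p$ and regard $X_J$ and $g_J$ as functions on the class of all graphs, so that $X_{K_1}=g_{K_1}$ counts vertices. Then the $g_H$ with $H\in\cH\cup\{K_1\}$ are algebraically independent, and the algebra they generate contains $X_J$ and $g_J$ for all $J\in\cJ$. Moreover, for $H\in\cH$ the difference $X_H-g_H$ is a polynomial in the $g_J$ with $J\prec H$ connected.

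A pair $(n,y)$ therefore assigns a value to each of these statistics, compatibly with every identity that holds for all graphs. It also follows that $\cL$ can be built one coordinate at a time: given $z_1,\dots,z_{j-1}$, the allowed values of $z_j$ form a coset of $s_{H_j}^{-1}\Z$, with one point for each integer value of $X_{H_j}$.

\begin{lem}
A tuple $(y_H)$ is permissible for $p$ if and only if $((-1)^{e(H)}y_H)$ is permissible for $1-p$.
\end{lem}
\begin{proof}
Let $y$ be permissible for $p$. Suppose that an NIV graph $J\in\cJ$ has $a_i$ components isomorphic to $H_i$. Sorting collections of copies by their union shows that $\prod_i\binom{X_{H_i}}{a_i}-X_J$ is an integer combination of the $X_{J'}$ with $J'\prec J$ NIV. By induction, $X_J$ takes an integer value at $y$.

By inclusion--exclusion, the number of copies of $H\in\cH$ in the complement of a graph is a combination of the $X_J$ with $J\subseteq H$ NIV, whose coefficients are integer-valued polynomials in the number of vertices. So it too takes an integer value at $y$. Taking complements and replacing $p$ by $1-p$ multiplies $\gamma_H$ by $(-1)^{e(H)}$. This gives one direction, and the other is symmetric.
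\end{proof}

All our statements about $\cH$ are therefore invariant under $p\mapsto1-p$. \emph{From now on we assume $p\le1/2$}, so that $q\le p\le2q$.

\subsection{Integral factor systems}
Let $X_J^*$ and $g_J^*$ be the products of $X_{J'}$ and of $g_{J'}$ over the components $J'$ of $J$.

\begin{lem}\label{lem:bases}
Let $A$ and $B$ be any two of the symbols $X,X^*,g,g^*$. For $J\in\cJ$ there is an identity $A_J=\sum_{J'\preceq J}a_{J'}B_{J'}$ with $|a_{J'}|\lesssim\mu_J/\mu_{J'}$ and $a_J\asymp1$. If $\{A,B\}=\{X^*,g^*\}$, then $a_J=1$.
\end{lem}
\begin{proof}
The claim is that $(A_J/\mu_J)$ and $(B_J/\mu_J)$ are related by a triangular matrix with bounded entries and diagonal entries $\asymp1$. Such matrices are closed under products and inverses, so three cases suffice.

For $(X,g)$, expand $x_e=p+(x_e-p)$. A spanning subgraph $J'$ of $J$ receives a coefficient $O(p^{e(J)-e(J')})=O(\mu_J/\mu_{J'})$, and $J$ receives the coefficient $1$.

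For $(X^*,X)$, sort tuples of copies of the components of $J$ by their union $J'\preceq J$. The coefficients are bounded nonnegative integers, and $a_J\ge1$. Also $\mu_{J'}\le\mu_J$, by abundance and repeated use of $\mu_{S\cup T}=\mu_S\mu_T/\mu_{S\cap T}$.

These two cases give $g_H=X_H+\sum_{J'\prec H}O(\mu_H/\mu_{J'})X^*_{J'}$ for connected $H$. Multiplying over the components of $J$ gives the case $(g^*,X^*)$, with $a_J=1$.
\end{proof}

Call a map $\Psi\colon\R^d\to\R^d$ a \emph{shear} if each $\Psi_j(z)-z_j$ is a polynomial in $z_1,\dots,z_{j-1}$ whose degree and coefficients are $O(1)$. A shear has Jacobian $1$, and by back substitution its inverse is a shear.

\begin{lem}\label{lem:ifs}
There are statistics $(F_H)_{H\in\cH}$ of $n$-vertex graphs and a shear $\Psi$ such that
\begin{enumerate}
\item $F_H=s_H\Psi_H(Y)$, and $s_H\Psi_H(z)\in\Z$ for all $z\in\cL$;
\item $F_H-g_H$ is a linear combination of the $g_J$ with $J\prec H$ NIV.
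\end{enumerate}
\end{lem}
\begin{proof}
Once we set $g_{K_1}=n$, adding an isolated vertex to $J$ multiplies both $g^*_J$ and $\mu_J$ by $n$. So for NIV $J\in\cJ$, Lemma~\ref{lem:bases} gives
\begin{equation}\label{eq:xg}
X^*_J=g^*_J+\sum_{\text{NIV }J'\prec J}O(\mu_J/\mu_{J'})\,g^*_{J'}.
\end{equation}
Start from $X_H$ and visit the NIV graphs $J\prec H$ in a decreasing order. At $J$, subtract $a_JX_J^*$, where $a_J$ is the current coefficient of $g_J^*$ rounded towards zero. By \eqref{eq:xg}, the coefficient of each $g^*_{J'}$ remains $O(\mu_H/\mu_{J'})$ throughout, and it does not change after $J'$ has been visited. We end with
\[
F_H=X_H-\sum_{\text{NIV }J\prec H}a_JX^*_J=g_H+\sum_{\text{NIV }J\prec H}b_Jg_J^*,
\]
where $a_J\in\Z$ and $|b_J|\lesssim\min(1,\mu_H/\mu_J)\le(\mu_H/\mu_J)^{1/2}$.

Now $g^*_J$ is $\Theta(\mu_J^{1/2})$ times a monomial in $Y$, so the second expression defines a shear. The first expression gives integrality. For (2), expand each $g_J^*$ by Lemma~\ref{lem:bases}, and note that for fixed $n$, adding isolated vertices to $J'$ only multiplies $g_{J'}$ by a constant.
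\end{proof}

\subsection{Double covers}
A tuple $(J_1,\dots,J_r)$ of NIV subgraphs of $K_n$ is a \emph{double cover} if every edge of its union $W$ lies in at least two of the $J_i$. The same is then true of every vertex of $W$.

\begin{lem}\label{lem:cover}
Let $G_1,\dots,G_r$ be abundant NIV graphs with at most $\ell$ vertices. Then
\[
\sum q^{e(W)}\le(r\ell)^{r\ell}\prod_{i=1}^r\mu_{G_i}^{1/2},
\]
where the sum is over double covers with $J_i\cong G_i$. If all $G_i$ lie in $\cH$ and we sum only over connected $W$, then the bound can be multiplied by $\Lambda^{-(r-2)/2}$.
\end{lem}
\begin{proof}
There are at most $(r\ell)^{r\ell}$ patterns of coincidences among the vertices of the $J_i$, and each contributes at most $\mu_W$. Let $J_{<i}$ and $J_{>i}$ be the unions of the earlier and the later graphs, and put
\[
A_i=J_i\cap J_{<i},\qquad B_i=J_i\cap J_{>i},\qquad T_i=A_i\cap B_i.
\]
A vertex or edge that lies in $m\ge2$ of the $J_i$ lies in exactly $m-2$ of the $T_i$. Hence
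\[
\mu_W^2=\prod_i\mu_{J_i}\Big/\prod_i\mu_{T_i},
\]
and the first claim follows from $\mu_{T_i}\ge1$.

For the second, by \eqref{eq:comp} it suffices to show that $\sum_ic(T_i)\ge r-2$. Since rank in the graphic matroid is submodular, we have $c(S\cup T)+c(S\cap T)\ge c(S)+c(T)$ for all graphs $S,T$. Applied to $J_i$ and $J_{<i}$, this gives $c(A_i)\ge1+c(J_{<i})-c(J_{<i+1})$. Thus $\sum_ic(A_i)\ge r-1$, and likewise $\sum_ic(B_i)\ge r-1$. Applied to $A_i$ and $B_i$, whose union is $J_i$, it gives $c(T_i)\ge c(A_i)+c(B_i)-1$. Summing over $i$ finishes the proof.
\end{proof}

We will use this together with the facts that $\E(x_e-p)=0$ and $|\E(x_e-p)^m|\le q$ for all $m\ge1$. Write $\kappa$ for joint cumulants and $\kappa_r$ for the $r$th cumulant of one variable.

\begin{cor}\label{cor:cum}
For $r\ge2$ we have $\E|Y|^r\lesssim_r1$, and for $G_1,\dots,G_r\in\cH$,
\[
|\kappa(Y_{G_1},\dots,Y_{G_r})|\le r^{Cr}\Lambda^{-(r-2)/2}.
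\]
\end{cor}
\begin{proof}
Expand $\E g_H^r$ as a sum over tuples of copies. Only double covers contribute, each at most $q^{e(W)}$ in absolute value. This bounds the even moments, and hence all moments.

Expand the cumulant in the same way. By the formula for cumulants in terms of moments, each term is at most $r^{2r}q^{e(W)}$ in absolute value and vanishes unless the tuple is a double cover. By independence it also vanishes if $W$ is disconnected. Now apply Lemma~\ref{lem:cover}.
\end{proof}

\section{Setting up the Fourier Inversion}\label{sec:fourier}

Define polynomials $P_j$ on $\R^d$ by the identity of formal power series
\begin{equation}\label{eq:P}
\exp\Big(\sum_{r\ge3}\frac{i^r\kappa_r(u\cdot Y)}{r!}\lambda^{r-2}\Big)=\sum_{j\ge0}P_j(u)\lambda^j .
\end{equation}
Let $Q_j$ be the polynomial with $\int e^{iu\cdot z}Q_j(z)\cN(z)\,dz=P_j(u)e^{-|u|^2/2}$. By Corollary~\ref{cor:cum}, both $P_j$ and $Q_j$ have degree at most $3j$ and coefficients $O_j(\Lambda^{-j/2})$. Put $\rho_k=\cN\sum_{j<k}Q_j$. With $\Psi$ as in Lemma~\ref{lem:ifs}, let
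\[
\varphi(\tau)=\E e^{i\tau\cdot\Psi(Y)},\qquad \varphi_k(\tau)=\int_{\R^d}e^{i\tau\cdot\Psi(z)}\rho_k(z)\,dz,\qquad \cT=\prod_{H\in\cH}[-\pi s_H,\pi s_H].
\]
Theorem~\ref{thm:edge} rests on the next two lemmas.

\begin{lem}\label{lem:low}
There is $\eps=\eps(\ell)\in(0,1/4)$ such that $|\varphi(\tau)-\varphi_k(\tau)|\lesssim_k\Lambda^{d-k/4}$ for all $k\ge1$ and $|\tau|\le\Lambda^\eps$.
\end{lem}

\begin{lem}\label{lem:high}
If \eqref{eq:range} holds with $C_0$ large enough, then for all nonzero $\tau\in\cT$,
\[
|\varphi(\tau)|\lesssim_K|\tau|^{-K}+e^{-c\Lambda}|\tau|^{-d-1}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
We first note, as in \cite[Section 3.2]{SSZ}, that
\begin{equation}\label{eq:smooth}
|\varphi_k(\tau)|\lesssim_{k,K}(1+|\tau|)^{-K}.
\end{equation}
Indeed, $\varphi_k$ is the Fourier transform of $\rho_k\circ\Psi^{-1}$. A derivative of order $r$ of this function is $\cN\circ\Psi^{-1}$ times a polynomial with degree and coefficients $O_{k,r}(1)$. Changing variables by $\Psi$ shows that its $L^1$ norm is $O_{k,r}(1)$, which gives \eqref{eq:smooth}.

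Let $z\in\cL$. We have $Y=z$ if and only if the integer vector $(F_H)$ equals the integer vector $(s_H\Psi_H(z))$. Fourier inversion on $\Z^d$ and on $\R^d$ gives
\begin{align*}
\PP[Y=z]\prod_Hs_H&=(2\pi)^{-d}\int_\cT e^{-i\tau\cdot\Psi(z)}\varphi(\tau)\,d\tau,\\
\rho_{k'}(z)&=(2\pi)^{-d}\int_{\R^d}e^{-i\tau\cdot\Psi(z)}\varphi_{k'}(\tau)\,d\tau.
\end{align*}
Take $k'=2k+8d$. The ball $|\tau|\le\Lambda^\eps$ lies in $\cT$, and by Lemma~\ref{lem:low} it contributes $O_k(\Lambda^{2d-k'/4})=O_k(\Lambda^{-k/2})$ to the difference. By Lemma~\ref{lem:high} and \eqref{eq:smooth}, the rest of each integral is $O_k(\Lambda^{-k/2})$. Since $|\rho_{k'}-\rho_k|\lesssim_k\Lambda^{-k/2}$ everywhere, the expansion follows.

For \eqref{eq:tv}, note that each unit cube contains $O(\prod_Hs_H)$ points of $\cL$. Let $D=\Lambda^{1/(2d)}$. By the case $k=2$, the points of $[-D,D]^d$ contribute $O(\Lambda^{-1/2}+D^d\Lambda^{-1})$. The other points contribute $O(D^{-d})$, by Corollary~\ref{cor:cum} and the decay of $\cN$.
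\end{proof}

The case $k=1$ is the upper bound in Theorem~\ref{thm:main}(1).

\section{Distributional Estimates}\label{sec:low}

We use the following form of a standard cumulant argument (compare \cite{SaSt}).

\begin{lem}\label{lem:1d}
Let $B,\Delta\ge1$ and $\eps_0=1/(50B)$. Let $S$ be a bounded random variable with mean $0$, variance $1$, and $|\kappa_r(S)|\le r^{Br}\Delta^{-(r-2)/2}$ for all $r\ge3$. Define $P_j$ by \eqref{eq:P} with $S$ in place of $Y$. Then for real $u$ with $|u|\le\Delta^{\eps_0}$,
\[
\Big|\E e^{iuS}-e^{-u^2/2}\sum_{j<k}P_j(u)\Big|\lesssim_{B,k}\Delta^{-k/4}.
\]
\end{lem}
\begin{proof}
We may assume that $\Delta$ is large in terms of $B$ and $k$. Let $R$ be the least even integer with $R\ge e^4\Delta^{2\eps_0}$, so that $R^{3B+3/2}\le\Delta^{1/4}$. Put
\[
h(\xi,\lambda)=\sum_{r=3}^R\frac{\kappa_r(S)}{r!}\xi^r\lambda^{r-2}.
\]
For complex $|\xi|\le\sqrt R$ and $|\lambda|\le\Delta^{1/4}$, the inequality $r\le3(r-2)$ shows that the $r$th term is at most $1/r!$ in absolute value. Hence $|h|\le1$ there.

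Write $\exp(\xi^2/2+h(\xi,1))=\sum_ra_r\xi^r$. Then $a_r=\E S^r/r!$ for $r\le R$, and Cauchy's estimate gives $|a_r|\le e^RR^{-r/2}$ for all $r$. As $|u|\le e^{-2}\sqrt R$ and $R$ is even, Taylor's theorem gives
\[
\big|\E e^{iuS}-e^{-u^2/2+h(iu,1)}\big|\le a_R|u|^R+\sum_{r\ge R}|a_r||u|^r\le3e^{-R}.
\]
By Cauchy's estimate again, the coefficient of $\lambda^j$ in $e^{h(iu,\lambda)}$ is at most $e\Delta^{-j/4}$ in absolute value. It equals $P_j(u)$ for $j\le R-2$. Setting $\lambda=1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
By Corollary~\ref{cor:cum}, Lemma~\ref{lem:1d} applies to the projection of $Y$ onto any unit vector, with $\Delta=\Lambda$ and $B=O(1)$. Hence the function
\[
E(u)=\E e^{iu\cdot Y}-\int e^{iu\cdot z}\rho_k(z)\,dz
\]
is $O_k(\Lambda^{-k/4})$ for $|u|\le\Lambda^{\eps_0}$. It is $O_k(1)$ everywhere.

Let $D\ge1$ bound the degree of $\Psi$, and let $\eps=\eps_0/(2D)$. Fix a smooth compactly supported $\vartheta\colon\R^d\to[0,1]$ equal to $1$ on the unit ball, and put $\psi(z)=e^{i\tau\cdot\Psi(z)}\vartheta(z/\Lambda^\eps)$. The moment bounds on $Y$ and the decay of $\rho_k$ give
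\[
\varphi(\tau)-\varphi_k(\tau)=\E\psi(Y)-\int\psi\rho_k+O_{k,K}(\Lambda^{-K})=\int\check\psi(u)E(u)\,du+O_{k,K}(\Lambda^{-K}),
\]
where $\psi(z)=\int\check\psi(u)e^{iu\cdot z}\,du$. On the support of $\psi$, every derivative of positive order of $\tau\cdot\Psi$ is $O(\Lambda^{D\eps})=O(\Lambda^{\eps_0/2})$. Integration by parts therefore gives
\[
|\check\psi(u)|\lesssim_r\Lambda^{d\eps}\big(\Lambda^{\eps_0/2}/|u|\big)^r\qquad\text{for all integers }r\ge0.
\]
Taking $r=0$, the region $|u|\le\Lambda^{\eps_0}$ contributes $O_k(\Lambda^{d-k/4})$. Taking $r$ large, its complement contributes $O_{k,K}(\Lambda^{-K})$.
\end{proof}

\section{Decoupling along a Blow-up}\label{sec:high}

All of our high-frequency bounds come from the following proposition, which does not refer to $\cH$.

\begin{prop}\label{prop:key}
Let $\delta=1/(4\ell^2)$. Let $H$ be connected with $2\le v(H)\le\ell$, let $|t|\le\pi$, and suppose that $M=t^2\mu_H\ge1$. Let $f=tg_H+f_0+U$, where
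\begin{enumerate}
\item $f_0$ is any real linear combination of the $g_J$ with $J\not\succeq H$;
\item $U$ is a real linear combination of the $g_J$ for abundant NIV graphs $J$ with at most $\ell$ vertices, and $\E U^2\le M^\delta$.
\end{enumerate}
Then $|\E e^{if}|\lesssim_KM^{-K}+e^{-c\Phi_H}$.
\end{prop}

\subsection{The decoupling setup}
We may assume that $M$, and hence $n$, is large in terms of $\ell$ and $K$. Put
\[
w=M^{2\delta}\le n^{1/2},\qquad \nu_J=\mu_Jw^{-v(J)-e(J)}.
\]
Let $R$ be a subgraph of $H$, possibly empty, that minimizes $\nu_R$. Adding an edge decreases $\nu$, so $R$ is induced. Also
\begin{equation}\label{eq:nu}
\nu_R\le\nu_\varnothing=1,\qquad t^2\nu_H\ge Mw^{-\ell^2}=M^{1/2},
\end{equation}
so $R\ne H$.

Choose disjoint sets $V_a\subseteq[n]$ of size $\lfloor n/\ell\rfloor$ for $a\in V(H)$. Each edge $ab$ of $H$ gives a \emph{class}, consisting of all pairs between $V_a$ and $V_b$. The union of the classes is the \emph{blow-up}. List the classes as $B_1,\dots,B_h$, where $h=e(H)$, in such a way that $A=B_h$ comes from an edge outside $R$. A copy of $J\subseteq H$ is \emph{canonical} if it is obtained by sending each vertex $a$ into $V_a$.

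If a graph $J\subseteq K_n$ meets every class, then $J\succeq H$: keep one edge from each class, discard everything else, and merge the vertices within each $V_a$. If moreover $J\cong H$, then $J$ has one vertex in each $V_a$ and one edge in each class, so it is canonical.

Let $x^0,x^1$ be independent copies of the vector of edge indicators. For $\omega\in\{0,1\}^{h-1}$, let $G^\omega$ be the graph given by $x^{\omega_i}$ on $B_i$ for $i<h$ and by $x^0$ elsewhere. Put $\tilde f=\sum_\omega(-1)^{|\omega|}f(G^\omega)$, and define $\tilde U$ likewise. Write $x_e=x_e^0$ for $e\in A$, and let $\E_A$ denote the average over these variables alone. The decoupling inequality of Berkowitz \cite{Ber18}, which consists of $h-1$ applications of Cauchy--Schwarz (see \cite[Lemma 5.1 and (5.1)]{SSZ}), states that
\begin{equation}\label{eq:dec}
|\E e^{if}|^{2^{h-1}}\le\E\big|\E_Ae^{i\tilde f}\big|.
\end{equation}
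A monomial that misses one of $B_1,\dots,B_{h-1}$ cancels in $\tilde f$, and one that misses $A$ is constant under $\E_A$. So, up to terms not involving $A$, we have $\tilde f=L+\tilde U$, where
\[
L=\sum_{e\in A}a_ex_e,\qquad a_e=t\sum_{\substack{H'\text{ canonical}\\ e\in E(H')}}\ \prod_{e'\in E(H')\setminus\{e\}}(x^0_{e'}-x^1_{e'}).
\]

Let $\chi_S=\prod_{e\in S}(x_e-p)/\sqrt q$ for $S\subseteq A$. These functions form an orthonormal basis for $\E_A$. For a function $u=\sum_S\hat u(S)\chi_S$, put
\[
\mathbf W^{\le}(u)=\sum_{|S|\le w}|\hat u(S)|^2,\qquad \mathbf W^{>}(u)=\sum_{|S|>w}|\hat u(S)|^2.
\]
Both $e^{iL}$ and $e^{i\tilde U}$ have norm $1$. Parseval's identity and Cauchy--Schwarz therefore give $|\E_Ae^{iL}e^{i\tilde U}|\le\mathbf W^\le(e^{iL})^{1/2}+\mathbf W^>(e^{i\tilde U})^{1/2}$. By \eqref{eq:dec},
\[
|\E e^{if}|^{2^h}\le2\,\E\mathbf W^\le(e^{iL})+2\,\E\mathbf W^>(e^{i\tilde U}).
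\]
Proposition~\ref{prop:key} thus follows from the next two lemmas.

\begin{lem}\label{lem:U}
We have $\E\mathbf W^>(e^{i\tilde U})\lesssim_rM^{-\delta r}$ for every integer $r$ with $1\le r\le w$.
\end{lem}

\begin{lem}\label{lem:L}
We have $\E\mathbf W^\le(e^{iL})\lesssim e^{-c\min(\Phi_H,w)}$.
\end{lem}

\subsection{The nonlinear factor lives on low levels}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
Let $\partial_eu=u|_{x_e=1}-u|_{x_e=0}$ and $\partial_S=\prod_{e\in S}\partial_e$. For any $u$,
\[
\sum_{S\subseteq A,\ |S|=r}q^r\,\E_A|\partial_Su|^2=\sum_{S'\subseteq A}\binom{|S'|}{r}|\hat u(S')|^2\ge(w/r)^r\,\mathbf W^>(u).
\]
Since $w=M^{2\delta}$, it suffices to prove that
\begin{equation}\label{eq:sob}
\sum_{S\subseteq A,\ |S|=r}q^r\,\E|\partial_Se^{i\tilde U}|^2\lesssim_rM^{\delta r}.
\end{equation}

Fix $S$. As a function of the variables in $S$ we have $\tilde U=\sum_{T\subseteq S}u_Tx_T$, where $x_T=\prod_{e\in T}x_e$, and $u_T$ is $\partial_T\tilde U$ with all variables in $S$ set to zero. Thus
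\[
e^{i\tilde U}=e^{iu_\varnothing}\prod_{\varnothing\ne T\subseteq S}\big(1+(e^{iu_T}-1)x_T\big).
\]
When we expand the product and apply $\partial_S$, only families of sets $T$ with union $S$ survive. Each such family has a subfamily of at most $r$ sets with union $S$. Bound $|e^{iu_T}-1|$ by $|u_T|$ on this subfamily and by $2$ elsewhere. The variables in $S$ all vanish with probability at least $2^{-r}$, so
\[
\E|\partial_Se^{i\tilde U}|^2\lesssim_r\sum_{m\le r}\ \sum_{T_1\cup\dots\cup T_m=S}\E\prod_{i=1}^m(\partial_{T_i}\tilde U)^2,
\]
where the $T_i$ are nonempty.

Write $U=\sum_J\theta_Jg_J$. By orthogonality $\sum_J\theta_J^2\mu_J\lesssim M^\delta$, and by Cauchy--Schwarz $(\partial_T\tilde U)^2\lesssim\sum_{J,\omega}\theta_J^2(\partial_Tg_J(G^\omega))^2$. So \eqref{eq:sob} will follow once we show, for any abundant NIV graphs $J_1,\dots,J_m$ with at most $\ell$ vertices and any $\omega^1,\dots,\omega^m$, that
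\begin{equation}\label{eq:sob2}
\sum_{T_1,\dots,T_m\subseteq A}q^{|T_1\cup\dots\cup T_m|}\,\E\prod_{i=1}^m\big(\partial_{T_i}g_{J_i}(G^{\omega^i})\big)^2\lesssim_m\prod_{i=1}^m\mu_{J_i}.
\end{equation}

Expand the $i$th square as a sum over two copies $J_i',J_i''$ of $J_i$ that contain $T_i$. Let $W$ be the union of all $2m$ copies and let $S=\bigcup_iT_i$. The expectation of each term factors over the edges of $W$. An edge of $S$ is covered at least twice, and its factor is at most $1$ in absolute value. The factor of any other edge is at most $q$ in absolute value, and is zero if that edge is covered only once. So only double covers contribute, each at most $q^{e(W)}$ once the weight $q^{|S|}$ is included. Given the copies, there are $O_m(1)$ choices for the $T_i$. Hence Lemma~\ref{lem:cover} gives \eqref{eq:sob2}.
\end{proof}

\subsection{The linear factor lives on high levels}
Let $\zeta_e$ be independent variables equal to $1,0,-1$ with probabilities $\frac14,\frac12,\frac14$, so that $\E e^{ia\zeta_e}=\cos^2(a/2)$. For a subgraph $\Gamma$ of the blow-up, let $N(\Gamma)$ be its number of canonical copies of $H$, and put
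\[
Z_\Gamma=\sum_{\text{canonical }H'\subseteq\Gamma}\ \prod_{e\in E(H')}\zeta_e,\qquad\beta(\Gamma)=\E e^{itZ_\Gamma}.
\]
The first part of the next lemma is an analogue of the fact that analytic rank does not increase under restriction \cite{Lov}.

\begin{lem}\label{lem:bias}
The function $\beta$ has the following properties.
\begin{enumerate}
\item If $\Gamma'\subseteq\Gamma$, then $0\le\beta(\Gamma)\le\beta(\Gamma')\le1$.
\item It is multiplicative over vertex-disjoint unions.
\item If $t^2N(\Gamma)\ge1$, then $\beta(\Gamma)\le1-c$.
\end{enumerate}
\end{lem}
\begin{proof}
The sum $Z_\Gamma$ is linear in the variables of each class $B_i$. Averaging over them gives $\beta(\Gamma)=\E\prod_{e\in\Gamma\cap B_i}\cos^2(b_e/2)$, where each $b_e$ depends only on the other classes. Deleting an edge of $B_i$ removes one factor, which proves (1). Part (2) holds because $H$ is connected.

For (3), suppose that $N=N(\Gamma)\ge2$. Two canonical copies differ in some class, so some edge of that class lies in at least one and at most half of the copies. Deleting it decreases $N$ by a factor of at most $2$. By (1), we are free to make such deletions.

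If $t^2>9^{-h}$, delete edges until $N=1$. Then $\beta=1-2^{-h}(1-\cos t)\le1-c$, as $|t|\le\pi$. Otherwise, delete edges until $9^{-h}/2<t^2N\le9^{-h}$. Then $b=t^2\E Z_\Gamma^2=2^{-h}t^2N$ lies between $18^{-h}/2$ and $9^{-h}$. Each $\zeta_e$ is the average of two independent uniform signs, so Bonami's lemma \cite[Section 9.1]{OD} gives $\E Z_\Gamma^4\le9^h(\E Z_\Gamma^2)^2$. Therefore
\[
\beta=\E\cos(tZ_\Gamma)\le1-b/2+9^hb^2/24\le1-b/4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:L}]
The function $e^{ia_ex_e}$ has weight $4q\sin^2(a_e/2)$ on level one and the rest of its weight on level zero. Since $(1-1/w)^w\ge1/4$,
\[
\mathbf W^\le(e^{iL})\le4\sum_S(1-1/w)^{|S|}\big|\widehat{e^{iL}}(S)\big|^2=4\prod_{e\in A}\Big(1-\frac{4q}{w}\sin^2(a_e/2)\Big).
\]
Let $\Gamma$ be the random subgraph of the blow-up that keeps each edge of $A$ with probability $4q/w$ and each other edge with probability $4q$, independently. For $e\in A$, the corresponding factor above is the characteristic function of $\mathbf 1_{e\in\Gamma}\zeta_e$ at $a_e$. For $e\notin A$, the variable $x_e^0-x_e^1$ has the law of $\mathbf 1_{e\in\Gamma}\zeta_e$. Hence
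\[
\E\mathbf W^\le(e^{iL})\le4\,\E\beta(\Gamma).
\]
Let $\phi=\min(\Phi_H,w)$ and $m=\lfloor c_1\phi\rfloor$, where $c_1\in(0,1)$ is a small constant. We may assume that $m\ge1$. We will find $m$ disjoint copies of $R$ in $\Gamma$ and extend each of them separately, in the spirit of extension counting for rooted graphs \cite{Spe}.

\emph{Step 1: disjoint roots.} Expose the classes that come from edges of $R$. These do not include $A$. We claim that, except with probability $e^{-c\phi}$, they contain $m$ vertex-disjoint canonical copies of $R$. If $R$ is empty there is nothing to prove.

Otherwise, delete each vertex independently with probability $1/2$, and let $N'$ count the surviving canonical copies of $R$. Then $\E N'\asymp\mu_R$. Let $\bar\Delta$ be the expected number of ordered pairs of surviving copies, not necessarily distinct, that share a vertex. Then
\[
\bar\Delta\lesssim\sum_{\varnothing\ne J\subseteq R}\mu_R^2/\mu_J\lesssim\mu_R^2/\min(\Phi_H,n)\le\mu_R^2/\phi.
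\]
Janson's inequality \cite[Theorem 2.14]{JLR}, with both vertices and edges in the ground set, gives
\[
\PP[N'=0]\le\exp\big(-(\E N')^2/(2\bar\Delta)\big)\le e^{-c_2\phi}.
\]
If there are no $m$ disjoint copies, then some set of at most $\ell m$ vertices meets every copy, and this set is deleted with probability at least $2^{-\ell m}$. So the claim fails with probability at most $2^{\ell m}e^{-c_2\phi}$, which is at most $e^{-c_2\phi/2}$ when $c_1$ is small.

\emph{Step 2: extensions.} Condition on the exposed classes, and fix disjoint canonical copies $R_1,\dots,R_m$. For each $a\notin V(R)$, choose $m$ disjoint pieces of $V_a$ of size $\lfloor|V_a|/m\rfloor\gtrsim n/w$. Let $\Gamma_i$ be the subgraph of $\Gamma$ induced by $V(R_i)$ and the $i$th pieces. The $\Gamma_i$ are vertex-disjoint and conditionally independent.

For induced $J$ with $R\subseteq J\subseteq H$, let $\lambda_J$ be the expected number of canonical copies of $J$ in $\Gamma_i$. Each unexposed edge is present with probability at least $q/w$. So $\lambda_J\gtrsim\nu_J/\nu_R\ge1$ by the choice of $R$. Sorting pairs of copies of $H$ by their intersection gives
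\[
\E N(\Gamma_i)^2\le\sum_J\lambda_H^2/\lambda_J\lesssim\lambda_H^2.
\]
By the Paley--Zygmund inequality, $N(\Gamma_i)\ge\lambda_H/2$ with probability at least $c$. By \eqref{eq:nu} we have $t^2\lambda_H\gtrsim M^{1/2}$, which is large. So Lemma~\ref{lem:bias}(3) gives $\E\beta(\Gamma_i)\le1-c_3$.

Finally, Lemma~\ref{lem:bias}(1) and (2) give $\beta(\Gamma)\le\prod_i\beta(\Gamma_i)$. Altogether $\E\beta(\Gamma)\le e^{-c_2\phi/2}+(1-c_3)^m\lesssim e^{-c\phi}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:high}}
Let $D=\max_j|\tau_j|$, which we may assume to be large, and let $\eta=\delta/2$. Let $j$ be the largest index with $|\tau_j|\ge D^{\eta^j}$. Then $|\tau_i|\le|\tau_j|^\eta$ for all $i>j$. Put $t_i=\tau_i/s_{H_i}\in[-\pi,\pi]$, $H=H_j$, and $M=t_j^2\mu_H\asymp\tau_j^2$. We have
\[
\tau\cdot\Psi(Y)=t_jg_H+f_0+U,\qquad f_0=t_j(F_H-g_H)+\sum_{i<j}t_iF_{H_i},\qquad U=\sum_{i>j}t_iF_{H_i}.
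\]
By Lemma~\ref{lem:ifs}(2), $f_0$ involves only $g_J$ with $J\prec H$ or with $J\preceq H_i$ for some $i<j$. None of these graphs satisfies $J\succeq H$. Similarly, $U$ involves only NIV members of $\cJ$, which are abundant. As $U=\sum_{i>j}\tau_i\Psi_i(Y)$, Corollary~\ref{cor:cum} gives $\E U^2\lesssim M^\eta$, and so $\E U^2\le M^\delta$.

Proposition~\ref{prop:key} now gives $|\varphi(\tau)|\lesssim_KM^{-K}+e^{-c\Phi_H}$. We have $\mu_H\gtrsim M\gtrsim D^{2\eta^d}$, so the first term is acceptable. By \eqref{eq:range}, the second is at most
\[
e^{-c\Lambda/2}\mu_H^{-cC_0/2}\lesssim e^{-c\Lambda/2}D^{-d-1},
\]
provided that $cC_0\eta^d\ge d+1$. \qed

\section{Sharpness}\label{sec:sharp}

We now prove the rest of Theorem~\ref{thm:main}, and then Corollary~\ref{cor:range}.

\subsection{The order of the error}
Assume \eqref{eq:range} and $\cH\ne\{K_2\}$. We claim that $\E Y_H^3\gtrsim\Lambda^{-1/2}$ for some $H\in\cH$. The first three moments of $x_e-p$ are $0$, $q$, and $q(1-2p)$. So every term in the expansion of $\E g_H^3$ is nonnegative, and we may keep whichever terms we like.

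If $\Lambda=\mu_H<n$ for some $H$, then $p\le1/4$, since $n$ is large. Triples of equal copies then give $\E g_H^3\gtrsim\mu_H$, as required. If $\Lambda=n$, let $H$ be the path with two edges, which lies in $\cH$. The three paths inside each copy of $K_{1,3}$ give $\E g_H^3\gtrsim n^4q^3=n^{-1/2}\mu_H^{3/2}$. This proves the claim.

The coefficient of $z_H^3$ in $Q_1$ is $\E Y_H^3/6$. All norms on polynomials of degree at most three are equivalent, so $|\cN Q_1|\gtrsim\Lambda^{-1/2}$ at some point of $[0,1]^d$. There is a point of $\cL$ within distance $O(\Lambda^{-1/2})$ of it, and $\cN Q_1$ has Lipschitz constant $O(\Lambda^{-1/2})$. Theorem~\ref{thm:edge} with $k=2$ now gives $\cE\ge c\Lambda^{-1/2}-O(\Lambda^{-1})$. After increasing $C_0$, this completes the proof of Theorem~\ref{thm:main}(1).

\subsection{The range of densities}
For Theorem~\ref{thm:main}(2), suppose that $\cE\le1$ and fix $H\in\cH$. Every point of $\cL$ then has probability at most $2/\prod_{J\in\cH}s_J$. For $D\ge1$, the number of points of $\cL\cap[-D,D]^d$ at which $X_H$ takes the value $0$ is $O(D^d\prod_{J\ne H}s_J)$. With $D=\mu_H^{1/(2d+4)}$, Chebyshev's inequality gives
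\[
\PP[X_H=0]\lesssim D^d/s_H+D^{-2}\lesssim\mu_H^{-1/(d+2)}.
\]
On the other hand, choose $J\subseteq H$ with $e(J)\ge1$ and $\mu_J=\Phi_H$. By Harris's inequality,
\[
\PP[X_H=0]\ge\PP[X_J=0]\ge(1-p^{e(J)})^{n^{v(J)}}\ge e^{-C\Phi_H}.
\]
Since $\Phi_H\ge1$, these two bounds give $\Phi_H\gtrsim\log(2+\mu_H)$. This proves (2).

For (3), if $\Lambda\le B$ then some $H=H_j$ has $\mu_H\le B^2$. By Markov's inequality there is a graph on which $|Y|$ and $X_H$ are both $O_B(1)$. Keep the first $j-1$ coordinates of its vector $Y$. Shift the $j$th coordinate by $O_B(1)$ so that $X_H$ takes the value $-1$. Then choose the later coordinates to be $O(1)$ and to give a point $z\in\cL$. This point has probability zero, while $\cN(z)\gtrsim_B1$. The proof of Theorem~\ref{thm:main} is complete.

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Let $\omega=nq^\varrho$, so that $\mu_H=\omega^{v(H)}q^{e(H)-\varrho v(H)}$ and $\Lambda\ge\omega\to\infty$. If $\omega\ge n^{1/2}$, then $q\gg q_*$ and \eqref{eq:range} holds for large $n$. So assume that $\omega<n^{1/2}$.

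A densest $H$ has $\mu_H\le\omega^\ell$ and $\Phi_H\ge\omega$, so it satisfies the inequality in \eqref{eq:range} for large $n$. Every other member $H$ has $\mu_H\ge n^{c'}$ for a constant $c'>0$, and so $\log(2+\mu_H)\asymp\log n$. The minimum defining $\Phi_H$ is attained at a member of $\cH$. Hence each such $H$ has $\Phi_H\ge\min(n^{c'},\omega^{v_0})$, and if $v_0<\infty$ then one of them has $\Phi_H\le\omega^{v_0}$. Now apply Theorem~\ref{thm:main}(1) and (2). If $v_0=\infty$, the case $q\le cq_*$ does not occur for large $n$.
\end{proof}

\section{Applications to Single Counts and Proportional Graphs}\label{sec:app}

\subsection{Graded graphs}

\begin{lem}\label{lem:graded}
Trees, cycles, and complete multipartite graphs with at least one edge are graded. The proportion of graphs on $[\ell]$ that are graded tends to $1$ as $\ell\to\infty$.
\end{lem}
\begin{proof}
For trees and cycles $e_j=j-1$, except that $e_j=j$ for the whole cycle. In general, it suffices to find a vertex outside a $j$-set $S$ spanning $e_j$ edges that has more than $e_j/j$ neighbours in $S$.

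In a complete multipartite graph the case $j=1$ is clear. For $j\ge2$, any outside vertex has $b\ge1$ neighbours in $S$, and these meet every edge inside $S$. So $e_j<bj$.

By Chernoff's bound, $G(\ell,1/2)$ has the following properties with probability $1-o(1)$. All degrees are at least $\ell/2-\ell^{0.6}$. Every set of $j>\ell^{1/3}$ vertices spans at most $0.3j^2$ edges and sends at least $0.4j(\ell-j)$ edges to its complement. Then the average number of neighbours in $S$ of an outside vertex is at least $j/2-o(1)>(j-1)/2\ge e_j/j$ if $j\le\ell^{1/3}$, and at least $0.4j>e_j/j$ otherwise.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}
Write $\ell=v(H)$ and $\Phi=\Phi_H$. Expanding $x_e=p+(x_e-p)$ gives
\begin{equation}\label{eq:single}
X_H=\E X_H+\sum_Jc_Jg_J,\qquad c_J\asymp\mu_H/\mu_J,\qquad c_H=1,
\end{equation}
where $J$ runs over the isomorphism types of nonempty NIV subgraphs of $H$. In particular, $\sigma^2\asymp\mu_H^2/\Phi$.

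\emph{Part (1).} For $2\le j\le\ell$, let $J_j\subseteq H$ have $j$ vertices and $e_j$ edges, and put $m_j=\mu_{J_j}$. The graph $J_j$ is connected, since otherwise one of its components would have fewer vertices and at least the same ratio of edges to vertices. We have $\Phi=\min_jm_j\ge1$, so $H$ is abundant. Since $m_j^{1/j}=nq^{e_j/j}$ is decreasing in $j$,
\[
m_{j+1}\le m_j^{3/2},\qquad\sigma\lesssim\mu_H\le\Phi^{\ell/2}.
\]
We may therefore assume that $\Phi$ is large. Let $S=(X_H-\E X_H)/\sigma$. By Fourier inversion, and since $\sigma\gtrsim\Phi^{1/2}$, it suffices to show that
\begin{equation}\label{eq:goal}
\int_{|u|\le\pi\sigma}\big|\E e^{iuS}-e^{-u^2/2}\big|\,du\lesssim\Phi^{-1/2}.
\end{equation}

For small $u$ we use a standard cumulant bound (compare \cite[Chapter 6]{JLR}). The joint cumulant of the indicators of $r$ copies of $H$ with union $W$ is at most $r^{2r}p^{e(W)}$ in absolute value. It vanishes unless the copies can be ordered so that each after the first shares an edge with an earlier one, and in that case $\mu_W\le\mu_H^r/\Phi^{r-1}$. Summing over patterns as in Lemma~\ref{lem:cover} gives $|\kappa_r(S)|\le r^{Cr}\Phi^{-(r-2)/2}$. By Lemma~\ref{lem:1d} with $k=4$, the range $|u|\le\Phi^{\eps_0}$ contributes $O(\Phi^{-1/2})$ to \eqref{eq:goal}.

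Now let $\Phi^{\eps_0}\le|u|\le\pi\sigma$. Put
\[
t=u/\sigma,\qquad T=|t|\mu_H,\qquad t_j=tc_{J_j},\qquad M_j=t_j^2m_j\asymp T^2/m_j.
\]
Let $j_0\ge2$ be least such that $|t_j|\le\pi$ for all $j\ge j_0$. We have $j_0\le\ell$ because $t_\ell=t$. If $j_0=2$, then $\max_jM_j\asymp u^2\ge\Phi^{2\eps_0}$. Otherwise $T\gtrsim m_{j_0-1}$, and so $M_{j_0}\gtrsim m_{j_0-1}^{1/2}\ge\Phi^{1/2}$. In both cases $\max_{j\ge j_0}M_j\ge\Phi^{\eps_0}$.

With $\eta=\delta/2$, let $j\ge j_0$ be the largest index with $M_j\ge\Phi^{\eps_0\eta^j}$. Let $U$ be the sum of the terms $tc_Jg_J$ with $v(J)>j$. Then $\E U^2\lesssim\sum_{i>j}M_i\lesssim M_j^\eta$. Among the remaining graphs in \eqref{eq:single}, only $J_j$ itself satisfies $J\succeq J_j$, by the maximality of $e_j$. So Proposition~\ref{prop:key} applies to $tX_H$ with the graph $J_j$ and the coefficient $t_j$. As $\Phi_{J_j}\ge\Phi$, it gives $|\E e^{iuS}|\lesssim_K\Phi^{-K}$. Since $\sigma\lesssim\Phi^{\ell/2}$, this proves \eqref{eq:goal}.

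\emph{Part (2).} Let $H=K_4^+$ and $\mu=\mu_{K_4}=n^4q^6$, so that $\mu_H=nq\mu$. The assumption on $p$ says that $1\ll\mu\ll nq$. As $nq^2\le1$, every $J\ne K_4$ in \eqref{eq:single} has
\[
\mu_J\ge\min(n^2q,\ n^3q^3,\ n^4q^5,\ n^5q^7)=\mu_H.
\]
Thus $\sigma^2\asymp\mu_H^2/\mu$ and $\Var[X_{K_4}]\asymp\mu$.

Let $a=\lfloor c_{K_4}\rfloor$. In $X_H-aX_{K_4}$, the coefficient of $g_{K_4}$ lies in $[0,1)$, and that of every other $g_J$ is $O(\mu_H/\mu_J)$. Hence $\Var[X_H-aX_{K_4}]\lesssim\mu_H$. By Chebyshev's inequality, with probability at least $1/2$ the integer pair $(X_{K_4},X_H-aX_{K_4})$ lies in a fixed set of size $O(\sqrt{\mu\mu_H})$. This pair determines $X_H$, so
\[
\sigma\max_x\PP[X_H=x]\gtrsim\frac{\mu_H}{\sqrt\mu}\cdot\frac1{\sqrt{\mu\mu_H}}=\sqrt{\frac{nq}{\mu}}\to\infty.
\]
This completes the proof. \qed

\subsection{Proportional graphs}
A graph on at least four vertices is \emph{$p$-proportional} if $\gamma_H$ vanishes on it for all connected $H$ with two or three vertices. It is \emph{$p$-superproportional} if the same also holds for all connected $H$ with four vertices. Such a graph on $n$ vertices can exist only if $p$ is rational and the zero tuple is permissible for the corresponding set $\cH$. By \cite{SSZ}, these conditions suffice once $n$ is large in terms of $p$. See also \cite{Sch} for the exact realization of three-vertex counts at a fixed distance from the boundary of the feasible region. Theorem~\ref{thm:main} removes the dependence on $p$.

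\begin{cor}
There is an absolute constant $n_0$ such that for all $n\ge n_0$ and all rational $p\in(0,1)$, a $p$-proportional (respectively, $p$-superproportional) graph on $n$ vertices exists if and only if the corresponding zero tuple is permissible.
\end{cor}
\begin{proof}
Let $p=a/b$ in lowest terms, so that $q\ge1/(2b)$. The characterizations in \cite[Section 6]{SSZ} show that permissibility forces $b^3\mid n(n-1)$ in the first case and $b^5\mid n(n-1)$ in the second. So $q\ge n^{-2/3}/2$ or $q\ge n^{-2/5}/2$, respectively. In both cases $\Lambda\gtrsim n$, so \eqref{eq:range} holds for large $n$. Theorem~\ref{thm:main}(1) then gives $\cE<\cN(0)$, and the zero tuple has positive probability.
\end{proof}

\end{document}
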